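\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\q}{\mathfrak q}
\newcommand{\A}{{\rm A}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sy}{{\rm S}}
\newcommand{\YN}{{\rm Y}(\q_N)}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\le}{\leqslant}
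\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Defining relations for centralizers in the enveloping\\
algebra of the queer Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A_N^M$ be the centralizer of the queer Lie superalgebra $\q_M$ in
$\U(\q_{N+M})$. Nazarov and Sergeev identified the inverse limit of these
algebras as $M\to\infty$ with the tensor product of a polynomial ring and the
Yangian of $\q_N$. We give defining relations for each algebra $\A_N^M$, with no
restriction on $N$ or $M$. The additional relations truncate explicit series in
$k$ variables, built from Schur $Q$-functions, the generating matrix of the
Yangian and its $R$-matrix. It suffices to let $k$ run up to the sum of the first
$N$ parts of the partition $(M+1,M,\ldots,1)$, and this bound is optimal for all
$N$ and $M$. The first additional relation has degree exactly $(M+1)(M+2)/2$.
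\end{abstract}

\section{Main results}

The queer Lie superalgebra $\q_L\subset\mathfrak{gl}_{L|L}$ is spanned over $\CC$
by the elements $F_{ij}=E_{ij}+E_{-i,-j}$, where $i,j=\pm1,\ldots,\pm L$ and the
$E_{ij}$ are the matrix units. The parity of $E_{ij}$ is $\bar\imath+\bar\jmath$,
where $\bar\imath=0$ for $i>0$ and $\bar\imath=1$ for $i<0$. Tensor products,
centres and centralizers are taken with the usual sign rule, and all our ideals
are $\ZZ_2$-graded. For $N,K\ge0$ write
$$
\CC^{N+K|N+K}=W\oplus V,
$$
where $W$ and $V$ correspond to the indices with $|i|\le N$ and $|i|>N$. Let
$\Pi$ be the projector onto $W$. This decomposition embeds $\q_N$ and $\q_K$ into
$\q_{N+K}$. Denote by $\A_N^K$ the centralizer of $\q_K$ in $\U(\q_{N+K})$. The
main theorem of Nazarov and Sergeev \cite[Theorem 1.5]{NS} presents the inverse
limit of these centralizers by generators and relations. Our aim is to present
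the centralizers themselves.

In any rank $L$ put
$$
J=\sum_i(-1)^{\bar\imath}E_{i,-i},\qquad
P=\sum_{i,j}(-1)^{\bar\jmath}E_{ij}\otimes E_{ji},\qquad
X=\sum_{i,j}(-1)^{\bar\jmath}E_{ij}\otimes F_{ji}.
$$
The operator $J$ is odd and $J^2=-1$, while $P$ is the graded flip. We view $X$
as an element of $\End(\CC^{L|L})\otimes\U(\q_L)$. It anticommutes with $J$. When
there are several matrix tensor factors we call them \emph{slots}, and indicate
by subscripts the slots in which a matrix acts. The \emph{entries} of such a
matrix are its coefficients at the tensor products of matrix units.

The Yangian $\YN$ is generated \cite{N2} by the coefficients of the series
$T_{ij}(u)=\delta_{ij}+\sum_{n\ge1}T_{ij}^{(n)}u^{-n}$. In terms of
$T(u)=\sum E_{ij}\otimes T_{ij}(u)$, where $|i|,|j|\le N$, its defining relations
are
\begin{equation}\label{RTT}
T_{-i,-j}(u)=T_{ij}(-u),\qquad R(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u,v),
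\end{equation}
$$
R(u,v)=1-\frac{P}{u-v}+\frac{PJ_1J_2}{u+v}\,.
$$

Let $\Gamma=\CC[p_1,p_3,\ldots]$ be the ring generated by the odd power sums in
variables $\mu_1,\mu_2,\ldots$\,. We recall some facts from
\cite[Section III.8]{M}. The Schur $Q$-functions $Q_\lambda$, indexed by strict
partitions, form a homogeneous basis of $\Gamma$. The ideal $I_K$ of the
functions that vanish in $K$ variables is spanned by the $Q_\lambda$ of length
$\ell(\lambda)>K$. By expanding the Pfaffian for $Q_\lambda$ along a row, one
sees that $I_K$ is generated by those of length $K+1$ or $K+2$. For these
$\lambda$,
\begin{equation}\label{Qs}
Q_\lambda(\mu_1,\ldots,\mu_{K+2})=
2^{\ell(\lambda)}\,s_{\lambda-(K+1,\ldots,1,0)}(\mu_1,\ldots,\mu_{K+2})
\prod_{i<j}(\mu_i+\mu_j),
\end{equation}
and every Schur polynomial $s_\nu$ in $K+2$ variables occurs on the right.

By Sergeev's Harish-Chandra theorem, $\Gamma$ maps onto the centre of $\U(\q_K)$
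with kernel $I_K$; see \cite{S1}, \cite[Section 2.3]{CW} and \cite{GN}. The image
of $f\in\Gamma$, again denoted by $f$, acts as $f(\mu)$ on an irreducible module
of highest weight $\mu$. The image of $p_r$ differs from $\frac12\str X^r$ by an
element of degree less than $r$. Here $\str$ is the supertrace.

Put $\Y=\Gamma\otimes\YN$, and filter it by giving $p_r$ the degree $r$ and
$T_{ij}^{(n)}$ the degree $n$. Write the matrix $X$ of $\q_{N+K}$ in block form
with respect to $W\oplus V$,
$$
X=\begin{pmatrix}A&B\\ C&D\end{pmatrix}.
$$
The next proposition restates results of \cite{NS} in the generators that we
need.

\begin{proposition}\label{NSprop}
There is a surjective filtered homomorphism $\rho_K:\Y\to\A_N^K$ which maps
$\Gamma$ to the centre of\/ $\U(\q_K)$ as above, and
$$
\rho_K:\ v\,T(v)\mapsto v-A-B(v-D)^{-1}C.
$$
The maps $\gr\rho_K:\gr\Y\to\Sy(\q_{N+K})^{\q_K}$ are surjective, and their
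kernels for $K=0,1,2,\ldots$ have zero intersection.
\end{proposition}

We identify $\gr\Y$ with its image in the product of the symmetric algebras
$\Sy(\q_{N+K})$ over all $K$. From now on $K$ is a variable rank, whereas $M\ge0$
is fixed. Put
$$
\delta=(M+1,M,\ldots,1),\qquad m=|\delta|=\frac{(M+1)(M+2)}2,\qquad
\kappa=\delta_1+\cdots+\delta_N,
$$
where $\delta_i=0$ for $i>M+1$.

Let $a,b,c,x$ be the matrices $A,B,C,D$ with their entries regarded as elements
of the symmetric algebra. Let $\partial_j$ be the even derivation from
$\Sy(\q_K)$ to $\End(V)\otimes\Sy(\q_K)$ that sends each element of $\q_K$ to its
matrix, placed in slot $j$. We abbreviate
$\partial^k=\partial_1\cdots\partial_k$, and $x^\n=x_1^{n_1}\cdots x_k^{n_k}$ for
a sequence $\n$ of non-negative integers. Our first result describes the
relations between the invariants in the symmetric algebra.

\begin{theorem}\label{Tgr}
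The kernel of\/ $\gr\rho_M$ is generated by the entries of the matrices
\begin{equation}\label{grrel}
b_1\cdots b_k\,(\partial^kf)\,x^\n\,c_k\cdots c_1
\qquad\text{where}\quad f\in I_M\quad\text{and}\quad 0\le k\le\kappa.
\end{equation}
\end{theorem}

Proposition \ref{NSprop} and Theorem \ref{Tgr} are proved in Section 2.

For odd $r$ the polynomial $(\xi+1)^r-\xi^r$ is invariant under
$\xi\mapsto-\xi-1$. Hence it can be written as an even polynomial $h_r(v)$, where
$v^2=\xi(\xi+1)$. For instance, $h_1=1$ and $h_3=3v^2+1$. For $f\in\Gamma$ define
$f^\pm(v_1,\ldots,v_k)\in\Gamma[v_1,\ldots,v_k]$ by the substitution
$$
p_r\mapsto p_r\pm\bigl(h_r(v_1)+\cdots+h_r(v_k)\bigr).
$$
Finally, put
$$
\cR_k=\prod_{1\le i<j\le k}R_{ij}(v_i,v_j)^{-1}.
$$
The pairs $(i,j)$ are ordered lexicographically from left to right. Each factor
is expanded as a power series in $v_j^{-1}$ with coefficients polynomial in
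$v_i$. All our products are then well defined as iterated Laurent series, in the
region $|v_1|\ll\cdots\ll|v_k|$. Here is our main result.

\begin{theorem}\label{Tmain}
Let $N,M\ge0$.

\smallskip\noindent
a) The centralizer $\A_N^M$ is the quotient of\/ $\Gamma\otimes\YN$ by the
following relations. For $0\le k\le\kappa$ and every strict partition $\lambda$
of length $M+1$ or $M+2$, the coefficient of $v_1^{-r_1}\cdots v_k^{-r_k}$ in
\begin{equation}\label{rel}
Q_\lambda^-(v_1,\ldots,v_k)\;T_1(v_1)\cdots T_k(v_k)\;\cR_k
\end{equation}
is zero whenever $r_1,\ldots,r_k\ge2$. For $k=0$ this means $Q_\lambda=0$. The
entries of these coefficients generate $\ker\rho_M$ even as a right ideal.

\smallskip\noindent
b) The bound $\kappa$ is optimal. For each $k=1,\ldots,\kappa$ the relations in
$k$ variables do not all lie in the two-sided ideal generated by the relations in
fewer variables.

\smallskip\noindent
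c) The elements of\/ $\ker\rho_M$ of degree at most $m$ are the scalar multiples
of $Q_\delta$. Thus $\rho_M$ is injective in degrees at most $s$ if and only if
$s<(M+1)(M+2)/2$.
\end{theorem}

Section 3 contains the proof. For comparison with Part (c), the argument of
\cite[Proposition 3.2]{NS} gives injectivity in degrees at most $s$ when
$M\ge N^2s(s-1)+s$.

For $M=0$ our relations reduce to $p_1=p_3=\cdots=0$ and $T_{ij}^{(n)}=0$ for
$n\ge2$, which is the familiar presentation of $\U(\q_N)$. For $M=1$ we have
$Q_\delta=\frac43(p_1^3-p_3)$. Given $Q_\delta=0$, the relations with $k=1$ and
$\lambda=\delta$ say that $v\,(v^2-p_1^2+p_1)\,T(v)$ is a polynomial.

Infinitely many relations are always needed. Indeed, the substitution
$T(v)\mapsto1$ maps $\ker\rho_M$ onto $I_M$. The latter ideal is not finitely
generated, because $\Gamma/I_M$ is a domain of finite transcendence degree. We do
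not claim that our relations with a fixed $k$ are irredundant.

We end this section with some comments on earlier work. The centralizer
construction is due to Olshanski \cite{O}, who treated $\mathfrak{gl}_N$. It was
extended to the other classical Lie algebras in \cite{MO}, to $\q_N$ in
\cite{NS}, and to Deligne categories by Utiralova \cite{U}. As Molev and
Olshanski point out \cite[Section 5]{MO}, the inverse limit records the stable
part of the defining relations of the centralizers. Theorem \ref{Tmain} supplies
the remaining part for $\q_N$. For $\mathfrak{gl}_N$, quotients defined by
polynomiality conditions belong to the theory of truncated Yangians; see
\cite{KWWY} and \cite{MZ}. Other quotients of $\YN$ arise as finite $W$-algebras
\cite{PS}. For the centre of $\U(\q_M)$, which is the case $N=0$, Das and
Pattanayak \cite{DP} recently obtained determinantal relations and a finite set
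of generators after localization.

The closest predecessor of Theorem \ref{Tgr} is the work of Berele \cite{B}.
Using the method of Razmyslov and Procesi, he showed that the trace identities
attached to $\q_M$ follow from those of degree $m$. Our Lemma \ref{Ltrace} is a
version of that principle. His consequences involve arbitrary substitutions into
an identity, so further work is needed to reach the generators \eqref{grrel} and
the bound $\kappa$. The partial traces of Section 2 are a graded form of the
calculus of Brundan, Comes and Kujawa \cite{BCK}. The exchange relation
\eqref{exch} is of the kind found in Gauss decompositions of Yangians
\cite{BK,ChW}. The link between $R$-matrices and Jucys--Murphy elements used in
Section 3 goes back, for $\q_N$, to Nazarov \cite{N1,N2}.

\section{Proof of Theorem \ref{Tgr}}

\noindent\textit{Proof of Proposition \ref{NSprop}.}
In matrix form, the homomorphism $\tau_K:\YN\to\A_N^K$ defined after
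\cite[Proposition 1.6]{NS} is
\begin{equation}\label{tau}
\tau_K:\ T(v)\mapsto v\,\Pi\,(v+X)^{-1}\,\Pi.
\end{equation}
The product $R(u,v)R(-u,-v)=1-(u-v)^{-2}-(u+v)^{-2}$ is a scalar. So
\eqref{RTT} shows that $T(v)\mapsto T(-v)^{-1}$ is a filtered automorphism of
$\YN$. By block inversion, its composition with $\tau_K$ is the restriction of
$\rho_K$ to $\YN$. The centre of $\U(\q_K)$ is central in $\A_N^K$, so $\rho_K$
is well defined.

Let $\bar X$ be the matrix $X$ over the symmetric algebra. By
\cite[Propositions 2.6 and 3.2]{NS}, the odd supertraces $\str\bar X^r$ and the
entries of the matrices $\Pi\bar X^n\Pi$ with $n\ge1$ generate
$\Sy(\q_{N+K})^{\q_K}$. Moreover, if one entry is chosen from each pair $(i,j)$,
$(-i,-j)$, then any finite set of these generators is algebraically independent
for large $K$. With $s(v)=v-a-b(v-x)^{-1}c$, block inversion gives
$$
\Pi(v-\bar X)^{-1}\Pi=s(v)^{-1},\qquad
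\str(v-\bar X)^{-1}=\str(v-x)^{-1}+\str\bigl(s(v)^{-1}s'(v)\bigr).
$$
So those generators and the images of our generators are related by an invertible
graded substitution that does not depend on $K$. Since $\gr\Y$ is
supercommutative, both assertions on $\gr\rho_K$ follow. Surjectivity of $\rho_K$
follows by induction on the degree.
\qed

\medskip
The Sergeev algebra $H_k$ is the crossed product of the symmetric group $S_k$ and
the Clifford algebra with odd anticommuting generators $J_1,\ldots,J_k$ of square
$-1$. It acts on $V^{\otimes k}$, the transpositions acting as $P_{ij}$. For
$i\ne j$ put
\begin{equation}\label{Om}
\Omega_{ij}=(1+J_iJ_j)P_{ij}=P_{ij}+J_iP_{ij}J_i=P_{ij}-J_jP_{ij}J_j.
\end{equation}
This is the matrix obtained from $X_i$ by letting its entries act in slot $j$.

We use the following results of Sergeev \cite{S2} and Nazarov \cite{N1}; see also
\cite[Chapter 3]{CW}.
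\begin{itemize}
\item[(S1)] The algebra $H_k$ is the direct sum of simple superalgebras
$e_\lambda H_k$. Here $\lambda$ runs through the strict partitions of $k$, and
the $e_\lambda$ are even central idempotents.
\item[(S2)] The space $e_\lambda V^{\otimes k}$ is non-zero if and only if
$\ell(\lambda)\le K$. It is a direct sum of irreducible $\q_K$-modules of highest
weight $\lambda$.
\item[(S3)] If $|\nu|\le|\lambda|$, then $e_\nu e_\lambda\ne0$ if and only if
$\nu\subset\lambda$.
\item[(S4)] If $|\lambda|=k$ and $\lambda$ is obtained from $\nu$ by increasing
$\nu_i$ by $1$, then
$$
(\Omega_{k1}+\cdots+\Omega_{k,k-1})^2\,e_\nu e_\lambda
=\nu_i(\nu_i+1)\,e_\nu e_\lambda.
$$
\end{itemize}
Note that a strict partition has length greater than $M$ exactly when it contains
$\delta$.

Let $\cC_k$ be the subalgebra of $\prod_K\End(V)^{\otimes k}\otimes\Sy(\q_K)$
generated by $H_k$, by $x_1,\ldots,x_k$ and by $\Gamma$, where
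$p_r=\frac12\str x^r$. It is spanned by the products $f\,x^\n w$ with
$f\in\Gamma$ and $w\in H_k$. It is graded by the degree in $\Sy(\q_K)$, and its
component of degree zero is $H_k$. We have
$\Gamma=\cC_0\subset\cC_1\subset\cdots$\,.

Let $\cK_k\subset\cC_k$ be the ideal of the elements that vanish for $K=M$. We
have $\cK_0=I_M$. Here one inclusion follows from the Harish-Chandra theorem. The
other follows from the \emph{diagonal specialization} of $\Sy(\q_M)$, which sends
the elements $F_{ii}$ with $i>0$ to $\mu_1,\ldots,\mu_M$ and all $F_{ij}$ with
$i\ne j$ to zero. It turns $x$ into the diagonal matrix with entries
$\pm\mu_1,\ldots,\pm\mu_M$.

Let $\cB_k$ be the algebra generated by $x_k$ and $J_k$. It supercommutes with
$\cC_{k-1}$. There are two double cosets of $S_{k-1}$ in $S_k$ for $k\ge2$, so
\begin{equation}\label{coset}
\cC_k=\cC_{k-1}\cB_k+\cC_{k-1}P_{k-1,k}\,\cC_{k-1}.
\end{equation}
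The supertrace $\str_k$ over slot $k$ commutes with left and right multiplication
by $\cC_{k-1}$. It satisfies
$$
\str_kP_{k-1,k}=1,\qquad \str_k(x_kh)=\str_k(hx_k).
$$
The relation $Jx=-xJ$ and the cyclicity of the supertrace give $\str(x^nJ)=0$ for
all $n$, and $\str x^n=0$ for even $n$. Therefore $\str_k$ maps $\cC_k$ to
$\cC_{k-1}$, and $\cK_k$ to $\cK_{k-1}$.

The derivations $\partial_j$ commute with each other, and $\partial_j$ commutes
with $\str_k$ for $j\ne k$. Using \eqref{Om} we get
\begin{equation}\label{der}
\partial_jx_i=\Omega_{ij},\qquad \partial_jp_r=r\,x_j^{r-1},\qquad
\str_j(\Omega_{ij}x_j)=2x_i.
\end{equation}
So $\partial_{k+1}$ maps $\cC_k$ to $\cC_{k+1}$, and $\cK_k$ to $\cK_{k+1}$. For
$h\in\cC_k$ of degree $n$ we have the Euler identity
\begin{equation}\label{euler}
\str_{k+1}\bigl((\partial_{k+1}h)\,x_{k+1}\bigr)=2n\,h.
\end{equation}
Indeed, both sides define derivations of $\cC_k$, and they agree on the
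generators by \eqref{der}.

Given an ascending sequence of ideals $\cJ_k\subset\cC_k$, we write
$\cJ_k'=\cC_k\cJ_{k-1}\cC_k$ for $k\ge1$. In particular, this defines $\cK'_k$.

\begin{lemma}\label{Ltrace}
Let $\cJ_0\subset\cJ_1\subset\cdots$ be such that $\cJ_k$ is a two-sided ideal
of\/ $\cC_k$ contained in $\cK_k$. Suppose that $e_\delta\in\cJ_m$ and that
\begin{equation}\label{crit}
\str_k\cJ_k\subset\cJ_{k-1}+\str_k\cJ_k'\quad\text{for all}\quad k\ge1.
\end{equation}
Then $\cJ_k=\cK_k$ for all $k$.
\end{lemma}

\begin{proof}
We first show by induction on $k$ that $\str_k\cJ_k\subset\cJ_{k-1}$. By
\eqref{crit} it is enough to consider $\cJ'_k$. The case $k=1$ is clear, because
$\cJ'_1=\cJ_0\,\cC_1$. Let $k\ge2$ and $P=P_{k-1,k}$. By \eqref{coset},
$$
\cJ_k'=\cJ_{k-1}\cC_k+\cC_k\cJ_{k-1}+\cC_{k-1}P\cJ_{k-1}P\,\cC_{k-1}.
$$
The map $\str_k$ sends the first two summands to $\cJ_{k-1}$. For
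$h\in\cJ_{k-1}$ we have $\str_k(PhP)=\str_{k-1}h$. This lies in
$\cJ_{k-2}\subset\cJ_{k-1}$ by the induction assumption, which settles the third
summand.

Now let $h\in\cK_k$ have degree $n$. We prove that $h\in\cJ_k$ by induction on
$n$, for all $k$ at once. If $n=0$, then by (S2) the element $h$ lies in the sum
of the $e_\lambda H_k$ with $\lambda\supset\delta$. By (S1) and (S3), this sum is
zero for $k<m$ and is generated by $e_\delta$ for $k\ge m$. If $n>0$, then
$\partial_{k+1}h\in\cJ_{k+1}$ by induction, and $h\in\cJ_k$ by \eqref{euler}.
\end{proof}

\begin{lemma}\label{Lone}
We have $\cK_1=I_M\,\cC_1+(\partial_1I_M)\,\cC_1$.
\end{lemma}

\begin{proof}
The ideal $\cK_1$ is $\ZZ_2$-graded and is stable under multiplication and
conjugation by $J$. So it suffices to consider its elements $g(x^2)$ and
$g(x^2)\,x$ with $g\in\Gamma[t]$. Let $\bar g(\mu;t)$ be obtained by restricting
the coefficients of $g$ to $M$ variables. The diagonal specialization shows that
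$\bar g$ is divisible by each $\mu_i^2-t$. For $i\ne j$ substitute
$\mu_j=-\mu_i$ in $\bar g$. The result does not depend on $\mu_i$, because the
coefficients of $g$ lie in $\Gamma$. It is still divisible by $\mu_i^2-t$, so it
is zero. Hence $\bar g\in d\cdot\Lambda_M[t]$, where $\Lambda_M$ is the ring of
symmetric polynomials in $M$ variables and
$$
d=\prod_{i<j\le M}(\mu_i+\mu_j)\prod_{i\le M}(\mu_i^2-t).
$$

On the other hand, \eqref{der} shows that for $f\in\Gamma$ we have
$\partial_1f=g_f(x^2)$, where $g_f\in\Gamma[t]$ and
$$
\bar g_f(\mu;y^2)=\frac{\partial}{\partial\epsilon}\,
f(\mu_1,\ldots,\mu_M,y+\epsilon,-y)\Big|_{\epsilon=0}.
$$
By \eqref{Qs}, for any $\sigma\in\Lambda_{M+2}$ there is $f\in I_M$ whose
restriction to $M+2$ variables is $\sigma\prod_{i<j}(\mu_i+\mu_j)$. For this $f$
and $t=y^2$ we get
$$
\bar g_f=d\cdot\sigma(\mu_1,\ldots,\mu_M,y,-y).
$$
The $\CC[t]$-span of the polynomials $\sigma(\mu_1,\ldots,\mu_M,y,-y)$ is a ring.
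It contains $\varepsilon_r-t\,\varepsilon_{r-2}$ for all $r$, where the
$\varepsilon_r\in\Lambda_M$ are the elementary symmetric polynomials. So this
span is $\Lambda_M[t]$. Therefore $g$ is a $\CC[t]$-linear combination of the
$g_f$ with $f\in I_M$, modulo $I_M[t]$.
\end{proof}

\begin{proposition}\label{Pcentral}
For $k\ge1$ we have $\cK_k=\cK_k'+(\partial^kI_M)\,\cC_k$. The elements of
$\partial^kI_M$ commute with $\cC_k$ modulo $\cK_k'$.
\end{proposition}

\begin{proof}
Let $\cJ_k$ be the ideal of $\cC_k$ generated by all $\partial^jf$ with
$f\in I_M$ and $0\le j\le k$. A derivative of such an $f$ in any proper subset of
the $k$ slots is conjugate by a permutation to some $\partial^jf$ with $j<k$. So
it lies in $\cJ'_k$.

The element $\partial^kf$ commutes with $H_k$, since it is even and is a
symmetric tensor in $\q_K^{\otimes k}$ with coefficients in $\Sy(\q_K)$. By
applying $\partial_2\cdots\partial_k$ to the equality $[x_1,\partial_1f]=0$ we
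get
$$
[x_1,\partial^kf]=-\sum_{j=2}^k\,
[\,\Omega_{1j},\,\partial_1\cdots\widehat{\partial_j}\cdots\partial_kf\,]
\in\cJ_k'.
$$
Hence $\partial^kf$ is central modulo $\cJ'_k$, and
$\cJ_k=\cJ'_k+(\partial^kI_M)\,\cC_k$. It remains to verify the hypotheses of
Lemma \ref{Ltrace}.

The element $\partial^mQ_\delta\in\cK_m$ has degree zero, and is non-zero by
\eqref{euler}. So it is a non-zero even element of the simple superalgebra
$e_\delta H_m$. Thus $e_\delta\in\cJ_m$.

Condition \eqref{crit} holds for $k=1$, because $\cJ_0=\cK_0$. Let $k\ge2$. By
\eqref{coset} and the centrality just proved, we only need to consider the
supertraces of $(\partial^kf)\,z$ with $z\in\cB_k$, and of
$(\partial^kf)\,P_{k-1,k}$.

In the first case put $g=\str_k((\partial_kf)\,z)$. It lies in $\cK_0=I_M$. The
Leibniz rule gives
$$
\partial^{k-1}g-\str_k\bigl((\partial^kf)\,z\bigr)\in\str_k\cJ'_k,
$$
and $\partial^{k-1}g\in\cJ_{k-1}$, as required. In the second case
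$$
\str_k\bigl((\partial^kf)\,P_{k-1,k}\bigr)=\partial_1\cdots\partial_{k-2}\,h,
\qquad h=\str_k\bigl((\partial_{k-1}\partial_kf)\,P_{k-1,k}\bigr).
$$
Here $h$ is an element of $\cK_1$ placed in slot $k-1$. By Lemma \ref{Lone} and
the Leibniz rule, $\partial_1\cdots\partial_{k-2}\,h\in\cJ_{k-1}$.
\end{proof}

The bound $\kappa$ will come from comparing these generators of $\cK_k$ with a
second set of generators.

\begin{proposition}\label{Ptype}
If $\nu$ is a strict partition of $k$ not contained in $\delta$, then
$e_\nu\cK_k\subset\cK_k'$.
\end{proposition}

\begin{proof}
For $j>m$ put $\cT_j=0$. For $j\le m$ let $\cT_j\subset\cK_j$ be the span of the
elements
$$
\str_{j+1}\cdots\str_m\bigl(w\,x_{j+1}^{n_{j+1}}\cdots x_m^{n_m}\bigr)
\quad\text{with}\quad w\in e_\delta H_m.
$$
Each $\cT_j$ is a graded $H_j$-bimodule. So $\cC_j\cT_j\cC_j$ is spanned by the
products $f\,x^\n h\,x^{\n'}$ with $f\in\Gamma$ and $h\in\cT_j$. Since
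$$
\str_j(x_j^nh\,x_j^{n'})=\str_j(h\,x_j^{n+n'})\in\cT_{j-1},
$$
Lemma \ref{Ltrace} applies to the ideals generated by $\cT_0,\ldots,\cT_j$.
Therefore the graded $\cC_k$-bimodule $\cM=\cK_k/\cK_k'$ is generated by the
image of $\cT_k$. By (S3) we have $e_\nu\cT_k=0$.

We show by induction on $n$ that $e_\nu$ annihilates the component $\cM_n$ from
the left. Let $\cM'$ be the sub-bimodule generated by the components of degree
less than $n$. By Proposition \ref{Pcentral}, it is spanned by products $zh$,
where $h\in\cC_k$ and $z\in\cM$ is a central element of degree less than $n$. So
$e_\nu\cM'=0$ by the induction assumption. The degree zero part of $\cC_k$ is
$H_k$, hence $\cM_n$ lies in the sum of $\cM'$ and the image of $\cT_k$. Thus
$e_\nu\cM_n=0$.
\end{proof}

We can now prove Theorem \ref{Tgr}. For $h\in\cC_k$ put
$$
\theta(h)=b_1\cdots b_k\,h\,c_k\cdots c_1.
$$
The matrices $b$ and $c$ anticommute with $J$. Let $w\mapsto\tilde w$ be the
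automorphism of $H_k$ that fixes the permutations and changes the sign of each
$J_i$. It fixes every $e_\nu$, and
\begin{equation}\label{equiv}
\theta(whw')=\tilde w\,\theta(h)\,\tilde w'\quad\text{for}\quad w,w'\in H_k.
\end{equation}
Let $\cG_k$ be the span of the entries of $\theta(\cC_k)$. Equivalently, it is
the $\Gamma$-span of the products of $k$ entries of the matrices $b\,x^nc$. Hence
$\gr\Y=\sum_k\Sy(\q_N)\,\cG_k$.

Let $\mathfrak b,\mathfrak c\subset\q_{N+M}$ be the spans of the entries of $b$
and $c$ for $K=M$. Then
$$
\Sy(\q_{N+M})=\Sy(\q_N)\otimes\Sy(\mathfrak b)\otimes\Sy(\q_M)\otimes
\Sy(\mathfrak c),
$$
and $\gr\rho_M$ maps $\cG_k$ to
$\Sy^k(\mathfrak b)\otimes\Sy(\q_M)\otimes\Sy^k(\mathfrak c)$. So its kernel is
generated by its intersections with the spaces $\cG_k$.

To find these intersections, let $w\in H_k$ act on $W^{\otimes k}$ as $\tilde w$.
Consider the functor
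$$
\Phi(\cM)=(W^{\otimes k})^*\otimes_{H_k}\cM\otimes_{H_k}W^{\otimes k}
$$
on $H_k$-bimodules. It is exact, because $H_k$ is semisimple. By \eqref{equiv},
taking the entries of $\theta$ defines a surjection $\Phi(\cC_k)\to\cG_k$. For
$K=M$ the only linear relations between the entries of $b$ are those expressed by
$Jb=-bJ$. Hence
$(W^{\otimes k})^*\otimes_{H_k}V^{\otimes k}\cong\Sy^k(\mathfrak b)$, and
similarly for $\mathfrak c$. So the same rule defines an isomorphism
$$
\Phi\bigl(\End(V)^{\otimes k}\otimes\Sy(\q_M)\bigr)\to
\Sy^k(\mathfrak b)\otimes\Sy(\q_M)\otimes\Sy^k(\mathfrak c).
$$
By exactness, $\cG_k\cap\ker\gr\rho_M$ is spanned by the entries of
$\theta(\cK_k)$.

We show by induction on $k$ that these entries lie in the ideal generated by the
entries of \eqref{grrel}. The case $k=0$ is clear. For $k\ge1$ the ideal $\cK'_k$
is spanned by the products $w\,h\,x_k^n\,w'$ with $h\in\cK_{k-1}$ and
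$w,w'\in H_k$. So the entries of $\theta(\cK'_k)$ lie in the ideal generated by
those of $\theta(\cK_{k-1})$. For $k\le\kappa$, Proposition \ref{Pcentral} now
completes the induction step.

Let $k>\kappa$ and $h\in\cK_k$. Write $h=\sum_\nu e_\nu h$. If
$\nu\not\subset\delta$, then $e_\nu h\in\cK'_k$ by Proposition \ref{Ptype}. If
$\nu\subset\delta$, then $|\nu|>\kappa$ forces $\ell(\nu)>N$. In that case
$e_\nu$ annihilates $W^{\otimes k}$, and $\theta(e_\nu h)=0$ by \eqref{equiv}.
This proves Theorem \ref{Tgr}.
\qed

\section{Proof of Theorem \ref{Tmain}}

Let $\Sigma$ be a set of slots. Consider the homomorphism from $\U(\q_K)$ that
sends each $F\in\q_K$ to the sum of $F$ and of its matrices in the slots from
$\Sigma$. Denote the image of an element $Z$ by $Z_\Sigma$. The matrix $X_j$
commutes with $Z_{\{j\}}$.

Suppose that $Z$ has degree at most $n$, and let $\bar Z\in\Sy^n(\q_K)$ be its
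symbol. Then the matrix
\begin{equation}\label{alt}
\sum_{\Sigma\subset\{1,\ldots,k\}}(-1)^{k-|\Sigma|}\,Z_\Sigma
\end{equation}
has degree at most $n-k$, and its symbol is $\partial^k\bar Z$. Indeed, when $Z$
is a product of elements of $\q_K$, the alternating sum retains the terms in
which every slot receives a factor. Taking $k=n$ and applying the counit, we also
see that no non-zero element of $\U(\q_K)$ annihilates all tensor powers of $V$.

\begin{lemma}\label{Lshift}
In any rank, for $f\in\Gamma$ we have $f_{\{1\}}=f^+(X_1)$.
\end{lemma}

\begin{proof}
It suffices to compare the two sides on $V\otimes V^{\otimes n}$ for every $n$.
There $X_1$ acts as the sum of the $\Omega_{1j}$ over the other $n$ slots.
Consider the subspace of type $\nu$ for these $n$ slots and of type $\lambda$ for
all $n+1$ slots, where $\lambda$ is obtained by increasing $\nu_i$ by $1$. By
(S4), on this subspace $X_1^2=\nu_i(\nu_i+1)$. So $p_r+h_r(X_1)$ acts as
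$p_r(\nu)+(\nu_i+1)^r-\nu_i^r=p_r(\lambda)$. Hence both sides act as
$f(\lambda)$.
\end{proof}

Denote by $\Res$ the coefficient of $v_1^{-1}\cdots v_k^{-1}$, and put
$v^\n=v_1^{n_1}\cdots v_k^{n_k}$. We write $\equiv$ for equality modulo series
without negative powers of the first variable, which will be $u$ or $v_1$. Such
series form a ring, and this ring contains all $R_{ij}(v_i,v_j)^{\pm1}$ with
$i<j$.

\begin{lemma}\label{Ltrain}
Let $Y_1(u)$ and $S_j(v)$ be even matrix series acting in slots $1$ and $j$
respectively. Suppose that for $j=2,\ldots,k$ there are series $S'_j(v)$ with
$$
Y_1(u)\,S_j(v)\equiv S'_j(v)\,Y_1(u)\,R_{1j}(u,v).
$$
Let $\cR'$ be the product of the factors of\/ $\cR_k$ that do not involve slot
$1$. Then
$$
Y_1(v_1)\,S_2(v_2)\cdots S_k(v_k)\,\cR_k\equiv
S_2'(v_2)\cdots S_k'(v_k)\,\cR'\,Y_1(v_1).
$$
\end{lemma}

\begin{proof}
Move $Y_1(v_1)$ to the right through $S_2,\ldots,S_k$. Since $R_{1j}$ commutes
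with $S_l$ for $l>j$, this produces the product $R_{1k}\cdots R_{12}$. It cancels
the first $k-1$ factors of $\cR_k$. The other factors commute with $Y_1(v_1)$.
\end{proof}

For $0\le j\le k$ and $f\in\Gamma$ define a matrix with entries in $\Y$,
$$
\Xi_{jk}(f,\n)=\Res\ v^\n f^-(v_1,\ldots,v_j)\,
v_1T_1(v_1)\cdots v_kT_k(v_k)\,\cR_k.
$$
The coefficients of \eqref{rel} in Theorem \ref{Tmain} are the matrices
$\Xi_{kk}(Q_\lambda,\n)$.

\begin{proposition}\label{Pres}
Put $Z_i=D_i^{n_i}C_i$. For every $K$ we have
$$
\rho_K\bigl(\Xi_{jk}(f,\n)\bigr)=
(-1)^k\,B_1\cdots B_k\;Z_k\cdots Z_{j+1}\;f\;Z_j\cdots Z_1.
$$
\end{proposition}

\begin{proof}
Put $E(v)=(v-D)^{-1}C$ and $S(v)=v-A-BE(v)$. The restriction of $(v-X)^{-1}$ to
$W$ has the components $S(v)^{-1}$ in $W$ and $E(v)S(v)^{-1}$ in $V$. The matrix
$X_1+\Omega_{12}$ commutes with $X_2$, hence with $(v-X_2)^{-1}$. Take the block
of the latter commutator that maps $W\otimes W$ to $V\otimes W$. Since
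$\Omega_{12}$ preserves $W\otimes W$ and maps $W\otimes V$ to $V\otimes W$, we
get
$$
C_1S_2(v)^{-1}-S_2(v)^{-1}C_1=-\,\Omega_{12}E_2(v)S_2(v)^{-1}.
$$
Multiply by $S_2(v)$ on both sides. Using \eqref{Om} and the fact that $J$
anticommutes with $C$ and $D$, we obtain
$$
C_1S_2(v)=S_2(v)\bigl(C_1+(v-D_1)^{-1}C_1P+(v+D_1)^{-1}C_1PJ_1J_2\bigr).
$$
Now multiply on the left by $(u-D_1)^{-1}$. This matrix commutes with $S_2(v)$,
whose entries centralize $\q_K$. Moreover,
$(u-D_1)^{-1}D_1^n\equiv u^n(u-D_1)^{-1}$. Therefore
\begin{equation}\label{exch}
E_1(u)\,S_2(v)\equiv S_2(v)\,E_1(u)\,R_{12}(u,v).
\end{equation}
Since $S_1(u)\equiv-B_1E_1(u)$, Lemma \ref{Ltrain} gives
$$
S_1(v_1)\cdots S_k(v_k)\,\cR_k\equiv
-\,B_1\,S_2(v_2)\cdots S_k(v_k)\,\cR'\,E_1(v_1).
$$
The residue of $v_1^{n_1}E_1(v_1)$ is $Z_1$. So for $f=1$ the proposition follows
by induction on $k$.

For $Z\in\U(\q_K)$ the block $C_1$ commutes with $Z_{\{1\}}$, and $\q_K$
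annihilates $W$. Hence
\begin{equation}\label{push}
C_1\,Z=Z_{\{1\}}\,C_1.
\end{equation}
By Lemma \ref{Lshift}, we have $Cg=g^+(D)\,C$ for $g\in\Gamma$. Write
$f^-(v)=\sum_rg_rv^r$ with $g_r\in\Gamma$. The substitutions defining $f^+$ and
$f^-$ are mutually inverse, so
$$
\sum_rD^{n+r}C\,g_r=\sum_rg_r^+(D)\,D^{n+r}C=f\,D^nC.
$$
The coefficients of $f^-(v_1,\ldots,v_j)$ are central in $\Y$. We place them on
the far right in $\Xi_{jk}(f,\n)$, use the case $f=1$, and apply the last
identity successively in slots $1,\ldots,j$. This gives the general case.
\end{proof}

Let us prove Part (a) of Theorem \ref{Tmain}. Let $\cI$ be the right ideal of
$\Y$ generated by the entries listed there. Proposition \ref{Pres} with $K=M$ and
$j=k$ shows that $\cI\subset\ker\rho_M$, because $I_M$ vanishes in $\U(\q_M)$.

Let $f\in I_M$ and $j\le k\le\kappa$. We claim that the entries of
$\Xi_{jk}(f,\n)$ lie in $\cI$. For $j=k$ this holds because the $Q_\lambda$ of
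length $M+1$ or $M+2$ generate $I_M$, and $f\mapsto f^-$ is a homomorphism. In
general, by exchanging factors that act in disjoint slots, we can write $\cR_k$
as $\cR_j$ times a product of factors $R_{il}^{-1}$ with $l>j$. So the series
defining $\Xi_{jk}(f,\n)$ has the form
$$
f^-(v_1,\ldots,v_j)\,v_1T_1(v_1)\cdots v_jT_j(v_j)\,\cR_j\cdot\Psi,
$$
where the residue of $\Psi$ in $v_{j+1},\ldots,v_k$ is a polynomial in
$v_1,\ldots,v_j$. The claim follows.

Put $\Theta(h)=B_1\cdots B_k\,h\,C_k\cdots C_1$ and
$y_i=D_i+\sum_{l>i}\Omega_{il}$. The matrices $B_1,\ldots,B_k$ commute with each
other, and so do $C_1,\ldots,C_k$. Hence $\Theta$ has the property \eqref{equiv}.
For $i>j$ the matrix $y_i$ commutes with $Z_{\{j+1,\ldots,k\}}$ for all
$Z\in\U(\q_K)$. In particular, $y_1,\ldots,y_k$ commute pairwise. By moving all
the $C_i$ to the right with the help of \eqref{push}, we rewrite Proposition
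\ref{Pres} as
\begin{equation}\label{Theta}
\rho_K\bigl(\Xi_{jk}(f,\n)\bigr)=
(-1)^k\,\Theta\bigl(f_{\{j+1,\ldots,k\}}\,y^\n\bigr).
\end{equation}

We have $y_i-D_i\in H_k$. Conjugation by a permutation or by $J_l$ permutes the
$D_i$ up to signs. Thus the algebra generated by $H_k$ and $D_1,\ldots,D_k$ is
spanned by the products $y^\n w$ with $w\in H_k$, by rewriting rules that do not
depend on $K$. Any $f_\Sigma$ is conjugate by a permutation to some
$f_{\{j+1,\ldots,k\}}$. So \eqref{Theta} shows that for $f\in I_M$ and
$k\le\kappa$, every entry of $\Theta(f_\Sigma D_1^{n_1}\cdots D_k^{n_k})$ is the
image under $\rho_K$ of an element of $\cI$ independent of $K$.

Take $f$ homogeneous and form the alternating sum \eqref{alt}. We obtain a matrix
with entries in $\cI$. Its image under every $\rho_K$ has degree at most
\begin{equation}\label{degree}
\deg f+k+n_1+\cdots+n_k,
\end{equation}
and has the symbol \eqref{grrel} in this degree. By Proposition \ref{NSprop}, the
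same is true of the matrix itself. Now $\gr\cI$ is an ideal of the
supercommutative algebra $\gr\Y$. So Theorem \ref{Tgr} gives
$$
\gr\cI\supset\ker\gr\rho_M\supset\gr\ker\rho_M.
$$
Since $\cI\subset\ker\rho_M$, it follows that $\cI=\ker\rho_M$. This proves Part
(a).

For homogeneous $f$, the non-zero entries of \eqref{grrel} have the degree
\eqref{degree}. The ideal $I_M$ is zero in degrees less than $m$, and is spanned
by $Q_\delta$ in degree $m$. By Theorem \ref{Tgr}, the same holds for
$\ker\gr\rho_M$. Since $\rho_M(Q_\delta)=0$, we get Part (c).

To prove Part (b), we construct $\Y$-modules that distinguish the relations. Put
$L=\max(N,M+1)$, and let $X$ now be the matrix of $\q_L$. Put
$$
G(v)=(v+X)^{-1},\qquad z_i=X_i+\sum_{l<i}\Omega_{il}.
$$
The matrices $z_i$ commute pairwise, for the same reason as the $y_i$. By
\eqref{Om},
$$
(v+z_2)\,P=P\,(v+z_1)+1+J_2J_1.
$$
Multiply by $(v+z_2)^{-1}$ on the left and by $(v+z_1)^{-1}P$ on the right. We
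get
$$
G_2(v)=(v+z_2)^{-1}\bigl(1+(v+z_1)^{-1}P+(v-z_1)^{-1}PJ_1J_2\bigr).
$$
Since $G_1(u)\,z_1^n\equiv(-u)^n\,G_1(u)$, it follows that
$$
G_1(u)\,G_j(v)\equiv(v+X_j+\Omega_{j1})^{-1}\,G_1(u)\,R_{1j}(u,v)
\quad\text{for}\quad j\ge2.
$$
The first factor on the right is obtained from $G_j(v)$ by applying the
homomorphism $Z\mapsto Z_{\{1\}}$ to its entries. By induction on $k$, Lemmas
\ref{Ltrain} and \ref{Lshift} now give respectively
\begin{equation}\label{JM}
\Res\ v^\n\,G_1(v_1)\cdots G_k(v_k)\,\cR_k=\prod_{i=1}^k(-z_i)^{n_i},
\qquad f^+(z_1,\ldots,z_k)=f_{\{1,\ldots,k\}}.
\end{equation}

Multiplying $T(v)$ by an even scalar series with constant term $1$ preserves
\eqref{RTT}. So by \eqref{tau}, for each $\gamma\in\CC$ there is a homomorphism
$\Y\to\U(\q_L)$ with
$$
v\,T(v)\mapsto(v^2-\gamma)\,\Pi\,G(v)\,\Pi,\qquad p_r\mapsto-p_r.
$$
Here $p_r$ on the right is central in $\U(\q_L)$. For homogeneous $f$ it maps
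$f^-$ to $\pm f^+$. By \eqref{JM}, it maps $\Xi_{kk}(f,\n)$ to
\begin{equation}\label{test}
\pm\,\Pi_1\cdots\Pi_k\;f_{\{1,\ldots,k\}}\,
\prod_{i=1}^kz_i^{n_i}(z_i^2-\gamma)\;\Pi_1\cdots\Pi_k.
\end{equation}

Fix $l$ with $1\le l\le\kappa$, and let $\U(\q_L)$ act on
$(\CC^{L|L})^{\otimes(m-l)}$. Then $f_{\{1,\ldots,k\}}$ becomes the action of $f$
on $(\CC^{L|L})^{\otimes(m-l+k)}$. For $k<l$ and $f\in I_M$ this action is zero
by (S2), because strict partitions of size less than $m$ have length at most $M$.
So all relations in fewer than $l$ variables hold in our module, for every
$\gamma$.

Now take $k=l$, $f=Q_\delta$ and $\n=0$. Then $f_{\{1,\ldots,l\}}$ acts as
$Q_\delta(\delta)\,e_\delta$, and $Q_\delta(\delta)\ne0$ by \eqref{Qs}. The
operator \eqref{test} is a polynomial in $\gamma$. Its coefficient at $\gamma^l$
is a non-zero multiple of
\begin{equation}\label{top}
\Pi_1\cdots\Pi_l\;e_\delta\;\Pi_1\cdots\Pi_l.
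\end{equation}
The operators $P_{ij}$ and $J_i$ are unitary for the standard Hermitian form, so
the central idempotent $e_\delta$ acts as an orthogonal projector. Since
$L\ge M+1$, by (S2) there is a standard basis tensor $\eta$ of weight $\delta$
with $e_\delta\eta\ne0$. Exactly $\kappa$ of its factors lie in $W$. As
$e_\delta$ commutes with permutations and $l\le\kappa$, we may assume that the
first $l$ factors do. Then the diagonal entry of \eqref{top} at $\eta$ is
$\|e_\delta\eta\|^2>0$. Hence for some $\gamma$ a relation in $l$ variables fails
in our module. This proves Part (b), and completes the proof of Theorem
\ref{Tmain}.
\qed

\end{document}
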